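\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the singularity of\\ quasiconformal boundary distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nieminen and Uriarte-Tuero \cite{NU} proved that a quasiconformal mapping of the
unit ball sends the unit sphere, apart from an exceptional set of prescribed size,
to a set that is null for an explicit Hausdorff gauge. We give a short proof of
their theorem. One integral inequality for powers of distance functions replaces
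the theory of mean porous sets, and local quasisymmetry is the only property of
quasiconformal mappings that we use. Two of the original assumptions on the weight
turn out to be unnecessary, and the constant in the gauge depends only on the
dimension and the dilatation.
\end{abstract}

\section{Introduction}

A conformal mapping $f$ of the unit disk may send the unit circle to a set of
positive area. Jones and Makarov \cite{JM} determined how small a part of the circle
must be responsible for this. Let $\Lambda_\varphi$ be the Hausdorff measure with
weight $\varphi$, and let $m_n$ be Lebesgue measure in $\R^n$. The notation
$f^*\Lambda_\varphi\perp\mu$ means that there is a set $E$ with
$\Lambda_\varphi(E)=0$ such that $f$ has a finite radial limit at every boundary
point outside $E$, and these limits form a set of $\mu$-measure zero.

\begin{thma}[\cite{JM}]
For a sufficiently regular doubling weight $\varphi$, every univalent function $f$
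in the disk satisfies $f^*\Lambda_\varphi\perp m_2$ exactly when
$$\int_0\Big|\frac{\log\varphi(t)}{\log t}\Big|^2\,\frac{dt}{t}=\infty.$$
\end{thma}

Nieminen and Uriarte-Tuero \cite{NU} carried this over to the unit ball
$\B^n\subset\R^n$, $n\ge2$. They consider $K$-quasiconformal mappings, that is,
homeomorphisms $f:\B^n\to\Omega\subset\R^n$ of class $W^{1,n}_{\rm loc}$ with
$|Df|^n\le KJ_f$ almost everywhere. The domain $\Omega$ may be unbounded.

By a \emph{weight function} we mean a continuous, strictly increasing function
$\varphi$ with $\varphi(0)=0$ that is differentiable for small $t>0$. We put
$u=\varphi^{-1}$ and assume that, for small $t>0$,
\begin{equation}\label{monotone}
\kappa(t):=\frac{u(t)}{tu'(t)}\quad\mbox{is non-decreasing}
\end{equation}
and, with some constant $\beta>1$,
\begin{equation}\label{square}
\log\frac1{u(t^2)}\le\beta\log\frac1{u(t)}.
\end{equation}

\begin{theorem}[\cite{NU}]\label{volume}
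Suppose that a weight function $\varphi$ satisfies \eqref{monotone}, \eqref{square}
and
\begin{equation}\label{divergence}
\int_0\Big(\frac{u(t)}{u'(t)}\Big)^{n-1}\frac{dt}{t^n}=\infty.
\end{equation}
Then $f^*\Lambda_\varphi\perp m_n$ for all quasiconformal mappings
$f:\B^n\to\Omega\subset\R^n$.
\end{theorem}

This is the case $\psi(r)=r^n$ of the main theorem of \cite{NU}, which is the
subject of the present note. Here $\Lambda_\psi(A)$ is the limit, as $\delta\to0$,
of the infimum of $\sum\psi(\diam B_j)$ over all countable covers of $A$ by balls
$B_j$ of diameter at most $\delta$.

\begin{theorem}[{\cite[Theorem 1.2]{NU}}]\label{main}
There is a constant $C_2=C_2(n,K)>0$ with the following property. Let $\varphi$ be a
weight function satisfying \eqref{monotone}, \eqref{square} and \eqref{divergence},
and let $\psi$ be a gauge function such that, for some $C_1,r_0>0$,
\begin{equation}\label{gauge}
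\psi(r)\le C_1r^n\exp\Big(C_2\int_r^{r_0}
\Big(\frac{u(t)}{u'(t)}\Big)^{n-1}\frac{dt}{t^n}\Big),\qquad 0<r<r_0.
\end{equation}
Then $f^*\Lambda_\varphi\perp\Lambda_\psi$ for all $K$-quasiconformal mappings
$f:\B^n\to\Omega\subset\R^n$.
\end{theorem}

The statement is slightly stronger than the original one. In \cite{NU} the constant
$C_2$ may depend on $\beta$, and it is assumed in addition that $\varphi$ is
doubling and that $t\varphi'(t)\log t/(\varphi(t)\log\varphi(t))$ is monotone.

The proof in \cite{NU} first removes an exceptional set by means of a capacitary
theorem on radial limits, estimates for the average derivative and a covering
theorem. It then uses the quasihyperbolic metric to sort the annuli around an image
point into good and bad ones, and finds many cubes of an iterated Whitney
decomposition in each good annulus. The conclusion comes from Nieminen's dimension
estimate for weakly mean porous sets \cite{N}, which extends work of Koskela and
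Rohde \cite{KR}. Later, Kauranen and Koskela \cite{KK} used weighted covers in place
of that estimate to treat Sobolev mappings with a given modulus of continuity. They
still count good annuli. They obtain the gauge $r^n$, and $r^n\log(1/r)$ in the
H\"older case, rather than \eqref{gauge}.

We replace both the counting of annuli and the dimension estimate by
Lemma~\ref{key}, whose proof is a direct computation. Several of the surrounding
ideas are borrowed. As in \cite{NU}, the exceptional set consists of the points near
which $f$ produces too much volume. As in \cite{KK}, we record $f$ by one ball in the
image for each Whitney region. Lemma~\ref{key} itself is a relative of the
exponential integrability estimates behind the dimension bounds of \cite{JM},
\cite{SS} and \cite{KR}, but it uses none of them.

Two examples show what the gauge looks like.

\begin{remark}
If $\varphi(t)=t^\alpha$ with $0<\alpha\le1$, then $\kappa\equiv\alpha$, and one may
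take $\psi(r)=r^{n-C_2\alpha^{n-1}}$. For the borderline weight
$\varphi(t)=\exp(-(c\log\frac1t)^{(n-1)/n})$ one may take
$\psi(r)=r^n(\log\frac1r)^C$ with $C=C_2(c(n-1)/n)^{n-1}$.
\end{remark}

\section{Proof of the main result}

We begin with the geometric tool. It concerns a sequence of finite sets in which
each point is close to the preceding set and owns a ball of size comparable to this
step. The volume of the unit ball is denoted by $\omega_n$, and all balls are open.

\begin{lemma}\label{key}
Let $0<\theta\le1$, and let $\rho_{i-1},\rho_i,\dots$ be positive numbers such that
$a_k=\log(\rho_{k-1}/\rho_k)$ satisfies $1\ge a_i\ge a_{i+1}\ge\dots>0$. Let
$Y_i,Y_{i+1},\dots$ be disjoint non-empty finite subsets of $\R^n$, $n\ge2$. Suppose
that each $y\in Y_k$, $k>i$, is assigned a number $d(y)$ with
$$\dist(y,Y_{k-1})\le d(y)\le a_k\rho_k,$$
and that all the balls $D(y)=B(y,\theta d(y))$ are pairwise disjoint. Then the sets
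$U_k=\{z:\dist(z,Y_k)<\rho_k\}$ satisfy
$$m_n(U_k)\le M\exp\Big(-\tau\sum_{j=i}^ka_j^n\Big),\qquad
\tau=\frac{\theta^n}{n2^{n+2}},$$
with $M$ independent of $k$.
\end{lemma}

\begin{proof}
Put $\eps_k=2\tau a_k^{n-1}\le\frac12$ and $b_k=\tau\sum_{j=i}^ka_j^n$. Thus $\eps_k$
is non-increasing and $b_k-b_{k-1}=\eps_ka_k/2$. Define
$$h_k(z)=e^{b_k}\Big(\frac{\rho_k}{\dist(z,Y_k)}\Big)^{\eps_k}\quad\mbox{for }z\in U_k,
\qquad h_k(z)=0\quad\mbox{for }z\notin U_k.$$
These functions are integrable, and we ignore the finitely many poles of each. We
claim that, for $k>i$,
\begin{equation}\label{increment}
\int_{\R^n}(h_k-h_{k-1})^+\le\frac12\sum_{y\in Y_k}\int_{D(y)}h_k.
\end{equation}

The integrand on the left vanishes outside $U_k$. Let $z\in U_k$, let $y\in Y_k$ be
nearest to $z$, and write $s=|z-y|$ and $d=d(y)$. Then
$$\dist(z,Y_{k-1})\le s+d<(1+a_k)\rho_k\le\rho_{k-1}.$$
Since $\eps_{k-1}\ge\eps_k$, this gives
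$h_{k-1}(z)\ge e^{b_{k-1}}(\rho_{k-1}/(s+d))^{\eps_k}$, and so
$$\log\frac{h_k(z)}{h_{k-1}(z)}
\le\eps_k\Big(\frac{a_k}2-a_k+\log\frac{s+d}{s}\Big)
\le\eps_k\Big(\frac ds-\frac{a_k}2\Big).$$
In particular, $h_k(z)$ can exceed $h_{k-1}(z)$ only if $s<2d/a_k$. With
$H(y)=e^{b_k}(\rho_k/d)^{\eps_k}$ we have $h_k(z)=H(y)(d/s)^{\eps_k}$, and hence
$$h_k(z)-h_{k-1}(z)\le h_k(z)\log\frac{h_k(z)}{h_{k-1}(z)}
\le\eps_kH(y)\Big(\frac ds\Big)^{1+\eps_k}.$$
Therefore the points $z$ nearest to $y$ contribute to the left side of
\eqref{increment} at most
\begin{align*}
\eps_kH(y)\int_{B(y,2d/a_k)}\Big(\frac d{|z-y|}\Big)^{1+\eps_k}dz
&=\eps_kH(y)\,\frac{n\omega_nd^n}{n-1-\eps_k}\Big(\frac2{a_k}\Big)^{n-1-\eps_k}\\
&\le n2^{n+1}\tau H(y)\,\omega_nd^n=\frac12H(y)\,m_n(D(y)).
\end{align*}
On $D(y)$ we have $\dist(\cdot,Y_k)<d\le\rho_k$, so $h_k\ge H(y)$ there. This proves
\eqref{increment}.

Now let $w=\max(h_i,\dots,h_k)$. Then $w\le h_i+\sum_{j=i+1}^k(h_j-h_{j-1})^+$.
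Because the balls $D(y)$ of all generations are disjoint, \eqref{increment} yields
$$\int w\le\int h_i+\frac12\int w.$$
As $w$ is integrable and $w\ge e^{b_k}$ on $U_k$, we conclude that
$e^{b_k}m_n(U_k)\le2\int h_i$.
\end{proof}

We need one classical fact about a $K$-quasiconformal mapping $f$ of $\B^n$: it is
quasisymmetric on each ball $B_x=B(x,\frac12(1-|x|))$. That is, there is a
homeomorphism $\eta$ of $[0,\infty)$, depending only on $n$ and $K$, such that
$$\frac{|f(z)-f(v)|}{|f(z')-f(v)|}\le\eta\Big(\frac{|z-v|}{|z'-v|}\Big)
\qquad\mbox{for }v,z,z'\in B_x,\ z'\ne v;$$
see \cite[Theorem 2.4]{V} or \cite[Theorem 11.14]{H}. Take $v=x$, and let $z'$ run
over the boundary of the concentric ball $\frac1{10}B_x$. With
$\theta=1/\eta(10)\le1$ we obtain
\begin{equation}\label{ball}
D_x:=B(f(x),\theta d_x)\subset f(\tfrac1{10}B_x),\qquad\mbox{where }
d_x=\sup_{z\in B_x}|f(z)-f(x)|.
\end{equation}

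Next we put the assumptions on $\varphi$ in discrete form. Decreasing $r_0$ only
changes $C_1$, so we may suppose that they hold on $(0,r_0]$. Let
$I(r)=\int_r^{r_0}\kappa(t)^{n-1}\,dt/t$ be the integral in \eqref{gauge}. For large
$k$, set
$$q=\frac45,\qquad t_k=\varphi(q^k),\qquad\rho_k=t_k^{1/(2n)},\qquad
a_k=\log\frac{\rho_{k-1}}{\rho_k},\qquad L=\frac{2n}{\log(1/q)}.$$

\begin{lemma}\label{weight}
The sequence $a_k$ is eventually non-increasing, $\sum\rho_k<\infty$, and
$\rho_k=o(a_k)$. Moreover, for all large $i$ and all $k\ge i$,
\begin{equation}\label{integral}
I(t_k)\le I(t_i)+L^n\sum_{j=i}^ka_j^n.
\end{equation}
In particular, \eqref{divergence} implies $\sum a_k^n=\infty$.
\end{lemma}

\begin{proof}
Over $[t_k,t_{k-1}]$, the integral of $1/t$ is $2na_k$, and the integral of
$1/(t\kappa(t))=(\log u)'(t)$ is $\log(1/q)$. Hence \eqref{monotone} gives
$\kappa(t_k)\le La_k\le\kappa(t_{k-1})$. It follows that $a_{k+1}\le a_k$ and
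$$I(t_{k+1})-I(t_k)\le(La_k)^{n-1}\,2na_{k+1}\le L^na_k^n,$$
which proves \eqref{integral}.

Fix an integer $p\ge\beta$. By \eqref{square} we have $u(t_k^2)\ge q^{pk}$, that is,
$\rho_{pk}\le\rho_k^2$. Iteration gives $\rho_k\le\exp(-ck^\gamma)$ for large $k$,
with $\gamma=\log2/\log p$ and some $c>0$. Also, for large $k$,
$$1\le\log\frac1{\rho_k}\le\log\frac{\rho_k}{\rho_{pk}}
=a_{k+1}+\dots+a_{pk}\le pk\,a_k.$$
The remaining assertions follow from these two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a translation, $f(0)=0$. For $k\ge1$, let $X_k$ be a maximal subset of the
sphere $\{|x|=1-q^k\}$ whose points are at mutual distance at least $q^k/10$. For
$x\in X_k$ the ball $\frac1{10}B_x$ has radius $q^k/20$, while the next sphere is at
distance $q^k/5$. So the balls $\frac1{10}B_x$, $x\in\bigcup X_k$, are disjoint and
omit the origin. By \eqref{ball}, the same is true of the balls $D_x$.

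For each $\xi\in\partial\B^n$ choose $x_k=x_k(\xi)\in X_k$ with
$|x_k-(1-q^k)\xi|<q^k/10$. Then $\xi$ lies in the ball $A_{x_k}$, where
$A_x=B(x/|x|,q^k/2)$ for $x\in X_k$. Moreover,
$|x_k-x_{k-1}|<(\frac1{10}+\frac14+\frac18)q^k<q^k/2$. Thus $B_{x_k}$ contains
$x_{k-1}$ and $x_{k+1}$, as well as $t\xi$ for $1-q^k\le t\le1-q^{k+1}$.

We may assume that $a_k\le1$ for large $k$. Otherwise $t_k=O(e^{-2nk})$. Since the
$O(q^{-nk})$ balls $A_x$, $x\in X_k$, cover the sphere and have diameter $q^k$, we
would then have $\Lambda_\varphi(\partial\B^n)=0$, and there would be nothing to
prove.

\medskip
\emph{The exceptional set.} To allow for unbounded $\Omega$ we use the function
$\Phi(t)=\log\log(e+t)$. It is increasing, concave and unbounded on $[0,\infty)$, and
$$\Phi'(2t)\ge\tfrac14\Phi'(t),\qquad\int_{\R^n}\Phi'(|y|)^n\,dy<\infty.$$
Put $\sigma_x=\Phi'(|f(x)|)\,d_x$. Since $0\notin D_x$, we have $|y|\le2|f(x)|$ on
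$D_x$, and so $\omega_n(\theta\sigma_x/4)^n\le\int_{D_x}\Phi'(|y|)^n\,dy$. The balls
$D_x$ are disjoint, whence $\sum_x\sigma_x^n<\infty$.

For large $k$, call $x\in X_k$ \emph{bad} if
$\sigma_x^n>t_k=\varphi(\diam A_x)$. Let $E$ be the set of those $\xi$ for which
infinitely many $x_k(\xi)$ are bad. The series
$\sum_{x\ \rm bad}\varphi(\diam A_x)$ converges, and the balls in each of its tails
cover $E$. Hence $\Lambda_\varphi(E)=0$.

Let $\xi\notin E$. Then $\sigma_{x_k}\le\rho_k^2$ for large $k$, and by concavity
$$\Phi(|f(x_{k+1})|)\le\Phi(|f(x_k)|+d_{x_k})\le\Phi(|f(x_k)|)+\rho_k^2.$$
By Lemma~\ref{weight}, the sequence $f(x_k)$ is bounded, and therefore
$d_{x_k}=O(\rho_k^2)=o(a_k\rho_k)$. Consequently $\partial\B^n\setminus E$ is the
increasing union of the sets
$$G_i=\{\xi\in\partial\B^n\setminus E:\ d_{x_k(\xi)}\le a_k\rho_k
\mbox{ for all }k\ge i\}.$$

\medskip
\emph{The image of $G_i$.} Fix a large $i$ with $G_i\ne\emptyset$. For $\xi\in G_i$
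and $k>i$,
\begin{equation}\label{step}
|f(x_k)-f(x_{k-1})|\le d_{x_k}\le a_k\rho_k\le\rho_{k-1}-\rho_k.
\end{equation}
Thus $f(x_k)$ converges to a point $f(\xi)\in\R^n$, and $|f(\xi)-f(x_k)|\le\rho_k$.
This point is the radial limit of $f$ at $\xi$, because
$|f(t\xi)-f(x_k)|\le d_{x_k}\to0$ for $1-q^k\le t\le1-q^{k+1}$. It remains to show
that $\Lambda_\psi(f(G_i))=0$.

By \eqref{step} and the disjointness of the balls $D_x$, Lemma~\ref{key} applies to
$$Y_k=\{f(x_k(\xi)):\xi\in G_i\},\qquad d(f(x))=d_x.$$
Write $S_k=\sum_{j=i}^ka_j^n$, and let $Z_k$ be a maximal $2\rho_k$-separated subset
of $Y_k$. The balls of radius $\rho_k$ centered in $Z_k$ are disjoint subsets of
$U_k$, so
$$\#Z_k\cdot\omega_n\rho_k^n\le Me^{-\tau S_k}.$$
The balls with the same centers and radius $3\rho_k$ cover $f(G_i)$. Choose
$C_2=\tau/(2L^n)$, which depends only on $n$ and $K$. For large $k$ we have
$t_k\le6\rho_k<r_0$, and \eqref{gauge} and \eqref{integral} give
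$$\#Z_k\cdot\psi(6\rho_k)\le\#Z_k\cdot C_1(6\rho_k)^ne^{C_2I(t_k)}
\le M'e^{-\tau S_k/2},$$
with $M'$ independent of $k$. Since $\rho_k\to0$ and $S_k\to\infty$, we obtain
$\Lambda_\psi(f(G_i))=0$.
\end{proof}

\section{Sharpness of the results}

The exponent $n$ in Lemma~\ref{key} arises as follows. The increase of $h_k$ near a
new point $y$ is spread over a ball of radius $2d(y)/a_k$, and the ball $D(y)$ can
absorb it when $\eps_k$ is a small multiple of $a_k^{n-1}$. The gain at step $k$ is
then $\eps_ka_k/2$, a multiple of $a_k^n$.

Nothing essential is lost in this computation. Using a domain from
\cite[Section 7.2]{N}, Nieminen and Uriarte-Tuero show in \cite[Section 3]{NU} that,
for the weights they consider, \eqref{divergence} is also necessary in
Theorem~\ref{volume}. They also show that Theorem~\ref{main} fails when $C_2$ is
replaced by a sufficiently large constant, provided that $\Lambda_\psi$ is absolutely
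continuous with respect to one-dimensional Hausdorff measure. These converse
statements are separate from Theorem~\ref{main}. They were not used above, and we do
not reprove them.

\end{document}
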